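\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\C{\mathcal C}\def\D{\mathcal D}\def\T{\mathsf T}
\def\A{\mathsf A}\def\V{\mathsf V}\def\d{\mathrm d}
\def\Cap{\mathrm{Cap}}\def\pCap{\mathrm{pCap}}
\def\supp{\operatorname{supp}}\def\diam{\operatorname{diam}}
\def\lr{\leftrightarrow}\def\ba{\mathbf a}

\title[Sharp hitting probabilities for critical percolation]{Sharp hitting probabilities and Yaglom's law for high-dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider critical percolation on $\Z^d$ in the mean-field regime and targets of the critical dimension $d-4$. The cluster of a point at distance $r$ from a subspace of codimension four meets it with probability asymptotic to $c/(r^2\log r)$. On this event the number of common points, divided by $\log r$, is asymptotically exponential. More generally, for all sets with a diffuse equilibrium measure, including all Ahlfors regular sets of dimension $d-4$, the p-capacity is asymptotic to an explicit constant times the Riesz capacity of index $d-4$. This comparison was known only up to constants. For these sets, our results answer in sharp form two questions of Asselah, Schapira and Sousi. We also prove a law of large numbers for the projection of a large cluster onto $\Z^4$.
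\end{abstract}

\maketitle

\section{Introduction}

Above six dimensions, a large critical percolation cluster should look like a critical branching random walk. Under the hypotheses of the lace expansion, much of this picture has been proved. Mean-field behaviour goes back to Hara and Slade \cite{HS}, and the one-arm exponent to Kozma and Nachmias \cite{KN}. Recently Blanc-Renaudie and Hutchcroft \cite{BRH} found the asymptotics of all $k$-point functions and proved convergence to super-Brownian motion; see also \cite{CCHS,CCFK}.

The limit is a four-dimensional set, so targets of dimension $d-4$ are critical. The limit misses them, but the discrete cluster meets them with a probability only logarithmically smaller than that of coming close. The scaling limit does not determine this probability, because every scale down to the lattice spacing contributes to it.

For branching random walk, the basic critical target is a point of $\Z^4$. Zhu \cite{Zhu3} found its hitting probability, and Le Gall and Lin \cite{LL} found the size of the range. Chen and Lin \cite{CL} proved that the number of visits obeys Yaglom's exponential law, as Le Gall and Merle \cite{LM} had shown for super-Brownian motion and a ball. By projection these results cover subspaces of codimension four. Their proofs use the branching property, which percolation does not have.

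\subsection{Context}

Fix $d>6$ and $L\ge1$, and join distinct $x,y\in\Z^d$ when $\|x-y\|_1\le L$. Let $\P$ be critical bond percolation on this graph and $\C(z)$ the cluster of $z$. Let $\tau(x_1,\dots,x_k)$ be the probability that $x_1,\dots,x_k$ lie in one cluster, and $\tau(x)=\tau(0,x)$. \emph{Throughout, either $L=1$ and $d$ is large enough, or $d>6$ and $L$ is large enough}, as in \cite{BRH}.

Asselah, Schapira and Sousi \cite{ASS} showed that every finite $K\subset\Z^d$ has a \emph{p-capacity}
\[
\pCap(K)=\lim_{|z|\to\infty}\frac{\P(z\lr K)}{\tau(z)}.
\]
They asked for the p-capacity of lower-dimensional balls. They also asked for a variational formula for $\pCap$, which they call ``an important open problem''. Put $\langle x\rangle=1+|x|$ and $\phi(x)=\langle x\rangle^{4-d}$, and define the Riesz capacity by
\begin{equation}\label{cap}
\Cap(K)^{-1}=\min\Big\{\sum_{x,y}\phi(x-y)\nu(x)\nu(y):\ \nu\text{ a probability on }K\Big\}.
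\end{equation}
It is proved in \cite{ASS} that $\pCap\ge c\,\Cap$. The reverse bound, conjectured there, was obtained by Schapira \cite{Sch}. Both questions are thus settled up to multiplicative constants. Here we obtain asymptotic equalities in the critical dimension.

We use four known results.

\begin{itemize}
\item \emph{Two-point function} \cite{HHS,Hara}. Let $G$ be the Green function of simple random walk. There is a constant $\A>0$ such that, as $|x|\to\infty$,
\begin{equation}\label{two}
\tau(x)\sim g(x):=\A\,G(x)\sim \A\,\frac{d\,\Gamma(d/2-1)}{2\pi^{d/2}}\,|x|^{2-d}.
\end{equation}

\item \emph{$k$-point function.} Consider the trees with $k\ge2$ labelled leaves whose internal vertices have degree three. Place the leaves at $x_1,\dots,x_k$ and give an edge $\{u,v\}$ the weight $g(u-v)$. Let $\T(x_1,\dots,x_k)$ be the product of the edge weights, summed over the trees and over the positions of the internal vertices. The tree-graph inequality \cite{AN} gives $\tau(x_1,\dots,x_k)\le C_k\T(x_1,\dots,x_k)$ for all points, distinct or not. By \cite[Theorem 1.1]{BRH}, there is a constant $\V>0$ such that
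\begin{equation}\label{kpoint}
\tau(x_1,\dots,x_k)\sim \V^{k-2}\,\T(x_1,\dots,x_k)\quad\text{as }\min_{i\ne j}|x_i-x_j|\to\infty .
\end{equation}

\item \emph{Capacity bound} \cite[Theorem 1.4]{Sch}. For finite $K$ and $z\notin K$, with $\d$ the Euclidean distance,
\begin{equation}\label{sch}
\P(z\lr K)\le C\,\Cap(K)\,\d(z,K)^{2-d}.
\end{equation}

\item \emph{Near-critical decay.} For percolation with parameter $p$, let $\psi_p(n)$ be the expected number of open edges $\{u,v\}$ with $v\notin[-n,n]^d$ and $u$ connected to $0$ inside $[-n,n]^d$. The bound on pioneers in \cite[Theorem 2.3]{HMS}, applied to the $2d$ faces, gives
\begin{equation}\label{hms}
\psi_p(n)\le C\exp\big(-c\,n\sqrt{p_c-p}\big),\qquad p_c/2\le p\le p_c .
\end{equation}
\end{itemize}

\subsection{Main results}

Let $H=\{0\}^4\times\Z^{d-4}$, let $Y$ be an exponential variable of mean one, and set
\[
\gamma=\frac{d^2\A^2\V}{4\pi^2},\qquad
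\omega=\frac{2\pi^{d/2-2}}{\Gamma(d/2-2)},\qquad
\kappa=\frac\gamma\omega .
\]
The number $\omega$ is the area of the unit sphere of $\R^{d-4}$. We begin with the subspace.

\begin{theorem}\label{thmH}
As $r=\d(z,H)\to\infty$,
\[
\P(z\lr H)\sim\frac{2}{d\,\A\V}\cdot\frac1{r^2\log r},
\]
and under $\P(\,\cdot\mid z\lr H)$,
\[
\frac{|\C(z)\cap H|}{\gamma\log r}\xrightarrow{\ \mathrm{(d)}\ }Y .
\]
\end{theorem}

Setting $\A=1$ and replacing $\V$ by the offspring variance gives the constants of \cite{Zhu3} and \cite{CL}.

The same phenomenon holds for targets with no symmetry. The \emph{equilibrium measure} $\mu_K$ is $\Cap(K)$ times the minimiser in \eqref{cap}. Write $B(x,r)$ for the closed Euclidean ball in $\Z^d$, and for a measure $\nu$ put
\[
\theta(\nu)=\sup_{x\in\Z^d,\ r\ge1}\frac{\nu(B(x,r))}{r^{d-4}} .
\]
One always has $\theta(\mu_K)\le C$. We call a sequence of finite nonempty sets $K_n$ \emph{diffuse} if $\theta(\mu_{K_n})\to0$. This says that no single scale carries a fixed share of the equilibrium potential.

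\begin{theorem}\label{thmK}
Let $(K_n)$ be diffuse, and suppose that $\liminf \d(z_n,K_n)/\diam K_n>0$. Then
\[
\P(z_n\lr K_n)\sim\frac1\kappa\sum_{a\in K_n}\tau(z_n-a)\,\mu_{K_n}(a),
\]
and under $\P(\,\cdot\mid z_n\lr K_n)$ the variable $\mu_{K_n}(\C(z_n))/\kappa$ converges in law to $Y$. In particular,
\begin{equation}\label{var}
\pCap(K_n)\sim\kappa^{-1}\,\Cap(K_n).
\end{equation}
\end{theorem}

Together with \eqref{cap}, relation \eqref{var} is an asymptotically exact variational formula for the p-capacity. Call $K$ \emph{$\lambda$-regular} if
\[
\lambda^{-1}r^{d-4}\le|K\cap B(a,r)|\le\lambda r^{d-4}\qquad\text{for }a\in K,\ 1\le r\le\diam K .
\]

\begin{corollary}\label{cor}
Theorem \ref{thmK} applies to every sequence of $\lambda$-regular sets with $\lambda$ fixed and diameters tending to infinity. If $K_n$ is a ball of radius $n$ in $H$, or a cube of side $n$ in $H$, then
\[
\pCap(K_n)\sim\frac{|K_n|}{\gamma\log n}.
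\]
\end{corollary}

Finally, let $\mathrm{pr}:\Z^d\to\Z^4$ be the projection onto the first four coordinates. The next result is the percolation analogue of the four-dimensional range theorem of \cite{LL}.

\begin{theorem}\label{thmP}
Under $\P(\,\cdot\mid|\C(0)|\ge n)$, as $n\to\infty$,
\[
\frac{|\mathrm{pr}(\C(0))|\,\log n}{|\C(0)|}\longrightarrow\frac4\gamma\qquad\text{in probability.}
\]
\end{theorem}

\subsection{Further discussions}

The variable $X=\mu_{K_n}(\C(z_n))$ satisfies $\E X^2\sim2\kappa\,\E X$. Hence the hitting probability is asymptotically exactly twice the second moment bound $(\E X)^2/\E X^2$. The same factor two appears in Lyons' upper bound for percolation on trees \cite{Lyons}.

Diffuseness cannot be dropped. If $K_n$ consists of a few widely separated points, the conditioned cluster contains only one of them with high probability, and $X$ tends to $1$. We do not give an exact variational formula for a fixed finite set. Nor do we treat balls of dimension different from $d-4$.

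\subsection{Outline of the paper}

Section \ref{sec:pre} collects the tools; two lemmas stated there are proved in Appendix \ref{app}. In Section \ref{sec:mom} we compute the moments of $X$, which gives the lower bound in Theorem \ref{thmK}.

The main difficulty is the upper bound. Moments do not detect clusters that touch the target at only a few points, and \eqref{sch} allows such clusters to be a positive fraction of the total. We rule this out in Section \ref{sec:up} by a mean value inequality for hitting probabilities, applied at scales chosen from the equilibrium potential. Passing from moments to a survival probability through an a priori bound is a known strategy; see \cite{HH}. Sections \ref{sec:H} and \ref{sec:P} prove Theorems \ref{thmH} and \ref{thmP}.

Constants $c,C$ may change from line to line. They may depend on $d$, $L$ and the fixed parameters of the statement being proved. Results stated for arbitrary sequences are used in their equivalent uniform form.

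\section{Preliminaries}\label{sec:pre}

\subsection{Potentials and capacities}

All measures are nonnegative and finitely supported. We write $\|\nu\|$ for the total mass, $U^\nu=\phi*\nu$ for the potential, and $\mathcal E(\nu,\nu')=\sum_a\nu(a)U^{\nu'}(a)$. For $r\ge0$ we also write $\phi(r)=(1+r)^{4-d}$.

The kernel $\phi$ is a mixture of the functions $e^{-s|x|}$, so it is strictly positive definite and $\mu_K$ is unique. The optimality conditions in \eqref{cap} are
\begin{equation}\label{euler}
U^{\mu_K}\ge1\ \text{ on }K,\qquad U^{\mu_K}=1\ \text{ on }\supp\mu_K .
\end{equation}
Comparing a point with the nearest point of $\supp\nu$ gives
\begin{equation}\label{max}
\sup_{\Z^d}U^\nu\le2^{d-4}\sup_{\supp\nu}U^\nu .
\end{equation}
We shall use two consequences:
\begin{equation}\label{capfacts}
\mu_K(B)\le\Cap(K\cap B),\qquad
U^\nu\ge\eta\text{ on }K\ \Longrightarrow\ \Cap(K)\le C\|\nu\|/\eta .
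\end{equation}
The first holds because the restriction of $\mu_K$ to $B$ has energy at most $\mu_K(B)$. The second follows from $\eta\|\mu_K\|\le\mathcal E(\mu_K,\nu)\le2^{d-4}\|\nu\|$.

Summing over dyadic shells gives, for $x\in\R^d$ and $1\le r\le R$,
\begin{equation}\label{dyad}
\sum_{r\le\langle x-b\rangle\le R}\phi(x-b)\nu(b)\le C\theta(\nu)\log\frac{2R}r,\qquad
\sum_{|x-b|\ge r}\frac{\nu(b)}{|x-b|^{d-3}}\le\frac{C\theta(\nu)}r .
\end{equation}

A sequence of nonzero measures $(\nu_n)$ is \emph{admissible} if
\[
\theta(\nu_n)\to0,\qquad \sup_n\sup_{\Z^d}U^{\nu_n}<\infty,\qquad
\sum_a\nu_n(a)\,|U^{\nu_n}(a)-1|=o(\|\nu_n\|).
\]
By \eqref{dyad}, the diameters of the supports then tend to infinity. By \eqref{euler} and \eqref{max}, the equilibrium measures of a diffuse sequence are admissible.

\begin{lemma}\label{regular}
A $\lambda$-regular set $K$ of diameter $n\ge2$ satisfies $\Cap(K)\le Cn^{d-4}/\log n$. For fixed $\lambda$, $\theta(\mu_K)\to0$ uniformly as $n\to\infty$.
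\end{lemma}

\subsection{Results on tree sums}

By \eqref{two} and the composition formula for Riesz kernels, $g*g\asymp\phi$ and
\begin{equation}\label{gg}
(g*g)(x)\sim\A^2\,\frac{d^2\,\Gamma(d/2-2)}{4\pi^{d/2}}\,\phi(x)=\frac{2\kappa}{\V}\,\phi(x)\qquad(|x|\to\infty).
\end{equation}
The next lemma describes the effect of adding one point $a$ to a list $S$. Repeated entries are allowed.

\begin{lemma}\label{tree}
Let $S$ be a list of $s$ points, with $s$ fixed.
\begin{enumerate}
\item If $s\ge2$, then $\T(S,a)\le C\phi(\d(a,S))\,\T(S)$.
\item Let $s\ge2$, let $x$ be an entry of $S$, and let $R$ be its distance to the other entries. Then $\T(S,a)\sim(g*g)(a-x)\,\T(S)$, uniformly as $R/\langle a-x\rangle\to\infty$.
\item If $s\ge1$ and $|a'-a|\le\d(a,S)/2$, then $\T(S,a')\asymp\T(S,a)$.
\end{enumerate}
\end{lemma}

\section{Moments of the occupation measure}\label{sec:mom}

The main contribution to the moments comes from binary branchings at well separated scales, as it does for branching random walk on $\Z^4$ \cite[Proposition 4.1]{CL}. For a general measure we compare the sum over trees with a sum over orderings, of the kind found in Kac's moment formula \cite{DK}.

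\begin{proposition}\label{mom}
Let $(\nu_n)$ be admissible, let $D_n=\diam\supp\nu_n$, and let $S_n$ be lists of fixed length $s\ge1$. Put $f_n=\T(S_n,\cdot)$ and $m_n=\sum_a\nu_n(a)f_n(a)$. Suppose that, for some $c>0$, we have $\d(S_n,\supp\nu_n)\ge cD_n$ and $\min f_n\ge c\max f_n$ on $\supp\nu_n$. Then for every $k\ge1$,
\[
\sum_{\ba=(a_1,\dots,a_k)}\nu_n^{\otimes k}(\ba)\,\T(S_n,\ba)\sim k!\,(\kappa/\V)^{k-1}m_n .
\]
For fixed $\Lambda$, the tuples with two entries within distance $\Lambda$ contribute $o(m_n)$.
\end{proposition}

\begin{proof}
We drop the index $n$. For a map $p$ with $p(j)<j$, put
\[
W_p(\ba)=f(a_1)\prod_{j=2}^k\phi(a_j-a_{p(j)}).
\]
Since $\d(a_j,S)\ge c|a_j-a_1|$, Lemma \ref{tree}(1) gives $\T(S,\ba)\le C\sum_pW_p(\ba)$. We shall compare $\T(S,\ba)$ with
\[
\Pi(\ba)=\sum_{\sigma\in\mathfrak S_k}f(a_{\sigma(1)})\prod_{j=2}^k\phi(a_{\sigma(j)}-a_{\sigma(j-1)}).
\]
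Up to relabelling, each term of $\Pi$ is one of the $W_p$.

\emph{Step 1: separation of scales.} Call $\ba$ \emph{separated} if all its mutual distances lie in $[\Lambda,D/\Lambda]$ and, in every triple of entries, the largest distance is at least $\Lambda$ times the smallest. We claim that, for fixed $\Lambda\ge1$, the other tuples contribute $o(m)$ to $\sum\nu^{\otimes k}W_p$. The same then holds for $\T$ and $\Pi$.

Put $\Lambda'=4k\Lambda$ and $\ell_j=|a_j-a_{p(j)}|$. Suppose that all $\ell_j$ lie in $[\Lambda',D/\Lambda']$ and that any two differ by a factor at least $\Lambda'$. Then $|a_i-a_j|$ is within a factor two of the longest edge on the path from $i$ to $j$ in the tree defined by $p$. Given three entries, the longest edge on the three paths joining them lies on exactly two of these paths. So $\ba$ is separated.

Therefore, in a tuple that is not separated, some $\ell_j$ lies in $[0,\Lambda']$, in $[D/\Lambda',D]$, or in $[\ell_i/\Lambda',\Lambda'\ell_i]$ for some $i<j$. Sum over $a_k,\dots,a_2$ in this order. Each sum gives a factor at most $\sup U^\nu$. By \eqref{dyad}, the restricted sum over $a_j$ gives a factor at most $C_\Lambda\theta(\nu)=o(1)$. The claim follows, and with it the last assertion of the proposition.

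\emph{Step 2: separated tuples.} We show by induction on $k$ that, uniformly over separated tuples as $\Lambda\to\infty$,
\begin{equation}\label{compare}
\T(S,\ba)\sim(\kappa/\V)^{k-1}\,\Pi(\ba).
\end{equation}
For $k=1$ this is an equality. For $k\ge2$, let $a,x$ be the closest pair of entries, at distance $\rho\ge\Lambda$. Let $\ba'$ be the separated tuple obtained by deleting $a$. All other entries of $\ba$ and $S$ are at distance at least $c\Lambda\rho$ from $a$ and $x$. Lemma \ref{tree}(2) and \eqref{gg} give
\[
\T(S,\ba)\sim(2\kappa/\V)\,\phi(\rho)\,\T(S,\ba').
\]
Applying Lemma \ref{tree}(2) to $\T(S,x,a)$ in both orders also gives $f(a)\sim f(x)$.

Each ordering of $\ba$ arises by inserting $a$ into an ordering of $\ba'$. Each of the two insertions next to $x$ multiplies the weight by $(1+o(1))\phi(\rho)$. Any other insertion multiplies it by at most $C\phi(c\Lambda\rho)=o(\phi(\rho))$. Indeed, the values of $f$ are comparable, and
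\[
\phi(u-a)\phi(a-v)\le C\phi(u-v)\max\{\phi(u-a),\phi(a-v)\}.
\]
Thus $\Pi(\ba)\sim2\phi(\rho)\Pi(\ba')$, and \eqref{compare} follows.

\emph{Step 3: the sum over orderings.} Let $Ph(a)=\sum_b\phi(a-b)h(b)\nu(b)$. This operator has norm at most $\sup U^\nu$ on $L^1(\nu)$, and $\|P1-1\|_{L^1(\nu)}=o(\|\nu\|)$. Hence $\|P^{k-1}1-1\|_{L^1(\nu)}=o(\|\nu\|)$. As the values of $f$ are comparable,
\[
\sum_{\ba}\nu^{\otimes k}(\ba)\Pi(\ba)=k!\sum_a\nu(a)f(a)P^{k-1}1(a)\sim k!\,m .
\]
We conclude by letting $n\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\begin{corollary}\label{gamma}
Let $(\nu_n)$ be admissible, suppose that $\liminf\d(z_n,\supp\nu_n)/D_n>0$, and put $X_n=\nu_n(\C(z_n))$. Then $\E X_n^k\sim k!\,\kappa^{k-1}\E X_n$ for every $k\ge1$. For every $t>0$,
\[
\P(X_n>\kappa t)\sim e^{-t}\,\frac{\E X_n}{\kappa},\qquad
\limsup_{n\to\infty}\frac{\E[X_n;X_n\le\kappa t]}{\E X_n}\le\frac{t^2}2 .
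\]
\end{corollary}

\begin{proof}
We have $\E X_n^k=\sum_{\ba}\nu_n^{\otimes k}(\ba)\tau(z_n,\ba)$. Apply Proposition \ref{mom} with $S_n=(z_n)$; its hypotheses and $m_n\sim\E X_n$ follow from \eqref{two}. Use \eqref{kpoint} for tuples whose mutual distances exceed $\Lambda$, and the tree-graph inequality for the others. This gives the moments.

Under the size-biased law $X_n\,d\P/\E X_n$, the $k$-th moment of $X_n/\kappa$ therefore tends to $(k+1)!$. So $X_n/\kappa$ converges to the law $ye^{-y}dy$, which is determined by its moments. Test this convergence against $y^{-1}\mathbf 1_{y>t}$ and $\mathbf 1_{y\le t}$.
\end{proof}

\section{Hitting probability of diffuse sets: proof of Theorem \ref{thmK}}\label{sec:up}

\subsection{A mean value inequality}

The following lemma bounds the probability of hitting a set by an average of two-point functions over a ball. Its point is that a constraint on the cluster is kept in the bound.

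\begin{lemma}\label{mean}
There are constants $C,R_0$, depending only on $d$ and $L$, with the following property. Let $R\ge R_0$, $K\subset B(a,R)$ and $|z-a|\ge8R$. Let $\D=\{\nu(\C(z))\le\varepsilon\}$, for some measure $\nu$ and some $\varepsilon>0$. Then for every $\beta\in(0,1)$,
\[
\P(z\lr K,\D)\le C\,\Cap(K)\Big(\beta|z-a|^{2-d}+\frac1{\beta^2R^d}\sum_{y\in B(a,4R)}\P(z\lr y,\D)\Big).
\]
\end{lemma}

\begin{proof}
Let $t_0\ge4L$ be a large constant and $R_0=2t_0$. Put $t(y)=|y-a|-2R$, and let $t(e)$ be the smaller value of $t$ at the endpoints of an edge $e$. Independently of everything else, mark each edge $e$ with probability
\[
q(e)=\begin{cases}1&\text{if }t(e)\le t_0,\\ (t_0/t(e))^2&\text{if }t_0<t(e)\le R,\\ 0&\text{if }t(e)>R.\end{cases}
\]
Let $h(y)$ be the probability that $z$ is joined to $y$ by open unmarked edges. Then $h(y)=0$ if $t(y)\le t_0$. We claim that
\begin{equation}\label{cubic}
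h(y)\le C\,(t(y)/R)^3\,|z-a|^{2-d}\qquad\text{if }t_0<t(y)\le2R .
\end{equation}

Put $M(t)=\max\{h(y):t(y)\le t\}$. By \eqref{two}, $M(2R)\le C|z-a|^{2-d}$. Let $t_0<t\le R/2$ and $t(y)\le t$. Consider the box $y+[-n,n]^d$ with $n=\lfloor t/(4\sqrt d)\rfloor$. It does not contain $z$. Its vertices and their neighbours satisfy $t(\cdot)\le3t/2$, so every edge touching it is marked with probability at least $q_0=(2t_0/3t)^2\le4/9$.

The open unmarked edges form an independent percolation. Decompose a path from $y$ to $z$ at its first exit from the box. The BK inequality and \eqref{hms} give
\[
h(y)\le\psi_{p_c(1-q_0)}(n)\,M(3t/2)\le Ce^{-ct_0}M(3t/2).
\]
Fix $t_0$ so large that $Ce^{-ct_0}\le(2/3)^3$. Then $M(t)\le(2/3)^3M(3t/2)$, and iteration proves \eqref{cubic}.

Every path from $z$ to $K$ contains a marked edge. Take an open self-avoiding such path, and let $e=(y,y')$ be its first marked edge. Let $\mathcal A_e$ be the event that $z$ is joined to $y$ by open unmarked edges other than $e$. Then $\mathcal A_e$ and $\{y'\lr K\}$ occur on disjoint sets of open edges. The event $\D$ is decreasing, so it is witnessed by the closed edges. Thus $\mathcal A_e\cap\D$ and $\{y'\lr K\}$ occur disjointly.

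Apply Reimer's inequality \cite{Reimer} given the marks, first in a finite box and then in the limit. The mark of $e$ is independent of $\mathcal A_e\cap\D$, so averaging over the marks yields
\begin{equation}\label{reimer}
\P(z\lr K,\D)\le\sum_{e=(y,y')}q(e)\,\P(\mathcal A_e\cap\D)\,\P(y'\lr K).
\end{equation}
A nonzero term has $t_0<t(y)\le R+L\le2R$. Since $t_0\ge4L$, it also has $q(e)\le2(t_0/t(y))^2$ and $\d(y',K)\ge R$. By \eqref{sch}, the last factor is at most $C\Cap(K)R^{2-d}$.

If $t(y)\le\beta R$, then \eqref{cubic} gives $q(e)\P(\mathcal A_e)\le C\beta R^{-2}|z-a|^{2-d}$, and there are at most $CR^d$ such edges. If $t(y)>\beta R$, then
\[
q(e)\P(\mathcal A_e\cap\D)\le C(\beta R)^{-2}\,\P(z\lr y,\D).
\]
Inserting these bounds in \eqref{reimer} proves the lemma.
\end{proof}

\subsection{Smoothing the equilibrium measure}

Let $(K_n)$ be diffuse. We drop the index and write $\mu=\mu_K$, $\delta=\theta(\mu)$ and $D=\diam K$.

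\begin{lemma}\label{smooth}
Fix $\eta\in(0,1/2)$. For large $n$ there are a measure $\tilde\mu$ and balls $B(a_i,\rho_i)$, centred in $K$ and covering $K$, with the following properties.
\begin{enumerate}
\item $\min_i\rho_i\to\infty$ and $\max_i\rho_i=o(D)$.
\item The measure $\tilde\mu$ is obtained from $\mu$ by moving mass over distances $o(D)$, and the sequence $\tilde\mu/(1-\eta)$ is admissible.
\item With $K^i=K\cap B(a_i,\rho_i)$ and $C$ independent of $\eta$,
\[
\sum_i\Cap(K^i)\,\rho_i^{-d}\,\mathbf 1_{B(a_i,4\rho_i)}(y)\le\frac C\eta\,\tilde\mu(y)\qquad\text{for all }y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of the scales.} For $r\ge0$ put $U_r(x)=\sum_b\phi(|x-b|\vee r)\mu(b)$. This is continuous and nonincreasing in $r$, and $U_0=U^\mu$. For $r\ge1$, \eqref{dyad} and $\|\mu\|\le\delta D^{d-4}$ give
\begin{equation}\label{Ur}
U_0-U_r\le C\delta\log(2r),\quad U_r\le\delta\Big(\frac Dr\Big)^{d-4},\quad |U_r(x)-U_r(x')|\le C\delta\frac{|x-x'|}r .
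\end{equation}
For $a\in K$ we have $U_0(a)\ge1$, so we can choose $\rho_0(a)$ with $U_{\rho_0(a)}(a)=1-\eta$. The first two bounds in \eqref{Ur} show that $\min\rho_0\to\infty$ and $\max\rho_0=o(D)$. Define
\[
\rho(a)=\max_{b\in K}\big(\rho_0(b)-\sqrt\delta\,|a-b|\big),\qquad a\in K .
\]
This function is $\sqrt\delta$-Lipschitz, and $\rho_0\le\rho\le\max\rho_0$. If $b$ attains the maximum, then $\rho(a)\le\rho_0(b)$ and $|a-b|\le\rho_0(b)/\sqrt\delta$. By monotonicity and the third bound in \eqref{Ur},
\begin{equation}\label{level}
1-\eta-C\sqrt\delta\le U_{\rho_0(b)}(a)\le U_{\rho(a)}(a)\le1-\eta .
\end{equation}

\emph{The measure.} Let $\tilde\mu$ be obtained by spreading each mass $\mu(b)$ uniformly over $B(b,8\rho(b))$.

We first bound $\tilde\mu(B(x,r))$ for $r\ge1$. The contributing points $b$ with $\rho(b)\le r$ lie in $B(x,9r)$, so their mass is at most $C\delta r^{d-4}$. The other contributing points satisfy $|b-x|\le9\rho(b)$. By the Lipschitz property, their radii are all comparable to one number $\rho_*>r$. They contribute at most $C\delta\rho_*^{d-4}(r/\rho_*)^d\le C\delta r^{d-4}$. Hence $\theta(\tilde\mu)\le C\delta$.

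Next let $x\in B(a,8\rho(a))$ with $a\in\supp\mu$. We compare $U^{\tilde\mu}(x)$ with $U_{\rho(a)}(a)$. The points $b\in B(a,32\rho(a))$ have $\rho(b)\asymp\rho(a)$ and total mass at most $C\delta\rho(a)^{d-4}$. They contribute $O(\delta)$ to both potentials. If $|b-a|>32\rho(a)$ and $w\in B(b,8\rho(b))$, then
\[
|(x-w)-(a-b)|\le16\rho(a)+8\sqrt\delta\,|a-b|\le\tfrac34|a-b| .
\]
Consequently
\[
|\phi(x-w)-\phi(a-b)|\le C\phi(a-b)\Big(\frac{\rho(a)}{|a-b|}+\sqrt\delta\Big).
\]
By \eqref{dyad} and $U^\mu(a)=1$, the sum of these errors against $\mu$ is $O(\sqrt\delta)$. With \eqref{level}, this gives $U^{\tilde\mu}=1-\eta+O(\sqrt\delta)$ on $\supp\tilde\mu$. Property (2) now follows from \eqref{max}.

\emph{The covering.} Take a maximal family of points $a_i\in K$ with $|a_i-a_j|>(\rho_i+\rho_j)/4$ for $i\ne j$, where $\rho_i=\rho(a_i)$. Property (1) is clear. By maximality and the Lipschitz property, the balls $B(a_i,\rho_i)$ cover $K$. The balls $B(a_i,2\rho_i)$ containing a given point have comparable radii and disjoint cores of radius $\rho_i/4$, so their number is bounded.

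Let $\mu_i$ be the restriction of $\mu$ to $B(a_i,2\rho_i)$. For $a\in K^i$, \eqref{euler}, \eqref{Ur} and \eqref{level} give
\[
U^{\mu_i}(a)\ge U_0(a)-U_{\rho_i}(a)\ge\eta-C\delta\ge\eta/2 .
\]
So $\Cap(K^i)\le C\|\mu_i\|/\eta$ by \eqref{capfacts}. For $b\in\supp\mu_i$ we have $0.9\le\rho(b)/\rho_i\le1.1$. The uniform probability on $B(b,8\rho(b))$ is therefore at least $c\rho_i^{-d}$ on $B(a_i,4\rho_i)$. Summing over $b$ and $i$, and using the bounded overlap, proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thmK}}

Put $X=\mu(\C(z))$ and $m=\E X=\sum_a\tau(z-a)\mu(a)$. Corollary \ref{gamma} gives $\P(X>\kappa t)\sim e^{-t}m/\kappa$ for every $t>0$. Since $\{X>0\}\subset\{z\lr K\}$, both the asymptotic formula and the limit law will follow from
\begin{equation}\label{goal}
\limsup_{n\to\infty}\frac{\P(z\lr K)}m\le\frac1\kappa .
\end{equation}

Fix $\eta\in(0,1/2)$, $\beta\in(0,1)$ and $t>0$. With the objects of Lemma \ref{smooth}, put
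\[
\tilde X=\frac{\tilde\mu(\C(z))}{1-\eta},\qquad\D=\{\tilde X\le\kappa t\}.
\]
By Lemma \ref{smooth}(2) and \eqref{two}, $\E\tilde X\sim m/(1-\eta)$. Corollary \ref{gamma} applies to $\tilde X$ and gives
\[
\limsup\frac{\P(\D^c)}m\le\frac1{(1-\eta)\kappa},\qquad
\limsup\frac{\E[\tilde X;\D]}m\le t^2 .
\]

By Lemma \ref{smooth}(1), we may apply Lemma \ref{mean} to each $K^i$ with $R=\rho_i$. Summing Lemma \ref{smooth}(3) over $y$ gives $\sum_i\Cap(K^i)\le C\|\mu\|/\eta$. Moreover $\|\mu\|\,|z-a_i|^{2-d}\le Cm$. Using Lemma \ref{smooth}(3) once more for the second term, we get
\[
\P(z\lr K,\D)\le\sum_i\P(z\lr K^i,\D)\le\frac C\eta\Big(\beta m+\beta^{-2}\,\E[\tilde X;\D]\Big).
\]
Hence
\[
\limsup_{n\to\infty}\frac{\P(z\lr K)}m\le\frac1{(1-\eta)\kappa}+\frac C\eta\Big(\beta+\frac{t^2}{\beta^2}\Big).
\]
Let $t\to0$, then $\beta\to0$, then $\eta\to0$. This proves \eqref{goal}.

For \eqref{var}, choose $z_n$ so far away that $\P(z_n\lr K_n)/\tau(z_n)\sim\pCap(K_n)$ and $\tau(z_n-a)\sim\tau(z_n)$ uniformly on $K_n$. \qed

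\section{Subspaces of codimension four: proof of Theorem \ref{thmH}}\label{sec:H}

Let $\Omega$ be a fixed cube or ball in $\R^{d-4}$. Put $Q=\{0\}^4\times(r\Omega\cap\Z^{d-4})$ and $\nu_Q=\mathbf 1_Q/(\omega\log r)$, and let $r\to\infty$. Since
\[
\sum_{h\in H,\ |h|\le R}\phi(h)\sim\omega\log R,
\]
the potential of $\nu_Q$ is at most $1+o(1)$ on $Q$. It is $1+o(1)$ at the points of $Q$ farther than $r/\log r$ from $H\setminus Q$. Also $\theta(\nu_Q)\le C/\log r$. Thus $\nu_Q$ is admissible, and $\Cap(Q)\ge(1-o(1))\|\nu_Q\|$ by \eqref{cap}.

Let $\nu'$ be defined like $\nu_Q$ from the $(r/\log r)$-neighbourhood of $Q$ in $H$. Then $U^{\nu'}\ge1-o(1)$ on $Q$, and $\mathcal E(\nu',\nu')\le(1+o(1))\|\nu_Q\|$. The Cauchy--Schwarz inequality for $\mathcal E$ gives
\[
(1-o(1))\Cap(Q)\le\mathcal E(\mu_Q,\nu')\le\big(\Cap(Q)\,\mathcal E(\nu',\nu')\big)^{1/2}.
\]
We conclude that
\begin{equation}\label{capQ}
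\Cap(Q)\sim\frac{|Q|}{\omega\log r}.
\end{equation}
Corollary \ref{cor} follows from Lemma \ref{regular}, \eqref{var} and \eqref{capQ}.

\begin{proposition}\label{box}
Fix $M,c>0$. Let $Q=H\cap[-Mr,Mr]^d$ and $W=|\C(z)\cap Q|/(\gamma\log r)$. As $r\to\infty$, uniformly in $z$ with $\d(z,Q)\ge cr$, we have $\P(W>0)\sim\E W$. Given $W>0$, the variable $W$ converges to $Y$ in law and with all moments.
\end{proposition}

\begin{proof}
Divide $Q$ into a fixed number of equal subcubes $Q'$. By \eqref{capfacts} and \eqref{capQ},
\[
\mu_Q(Q')\le\Cap(Q')\sim\nu_Q(Q'),\qquad\|\mu_Q\|\sim\|\nu_Q\|.
\]
Therefore $\mu_Q(Q')\sim\nu_Q(Q')$ for each $Q'$. The subdivision may be arbitrarily fine, so \eqref{two} gives $\tau*\mu_Q(z)\sim\tau*\nu_Q(z)=\kappa\,\E W$. Theorem \ref{thmK} and Lemma \ref{regular} now give $\P(W>0)\sim\E W$. The rest is Corollary \ref{gamma} for $\nu_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
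We may assume that $z\in\Z^4\times\{0\}^{d-4}$. For $M\ge1$, apply \eqref{sch} and Lemma \ref{regular} to the dyadic shells of $H\setminus Q$. This gives
\begin{equation}\label{tail}
\P(z\lr H\setminus Q)\le C\sum_{j\ge0}\frac{(2^jMr)^{d-4}}{\log r}\,(2^jMr)^{2-d}\le\frac C{M^2r^2\log r},
\end{equation}
with $C$ independent of $M$. By \eqref{two},
\[
r^2\,\E|\C(z)\cap Q|\longrightarrow\A\,\frac{d\,\Gamma(d/2-1)}{2\pi^{d/2}}\int_{[-M,M]^{d-4}}\frac{dh}{(1+|h|^2)^{d/2-1}} .
\]
The integral over $\R^{d-4}$ equals $\pi^{d/2-2}/\Gamma(d/2-1)$. So the right side tends to $\A d/(2\pi^2)$ as $M\to\infty$, and $\A d/(2\pi^2\gamma)=2/(d\A\V)$. Outside the event in \eqref{tail}, we have $\C(z)\cap H=\C(z)\cap Q$. Both assertions follow from Proposition \ref{box} on letting $r\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Projection of a large cluster: proof of Theorem \ref{thmP}}\label{sec:P}

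Put $r=n^{1/4}$ and $\C=\C(0)$. We use the known bounds $\P(|\C|\ge n)\ge cr^{-2}$ (see \cite{BRH}) and $\P(\C\not\subset B(0,R))\le CR^{-2}$ \cite{KN}. By the first, it suffices to prove that, for every $\varepsilon>0$,
\begin{equation}\label{goalP}
r^2\,\P\Big(\Big||\mathrm{pr}(\C)|-\frac{|\C|}{\gamma\log r}\Big|>\frac{3\varepsilon r^4}{\log r}\Big)\longrightarrow0 .
\end{equation}

Fix $M\ge1$. For $x\in\Z^4$, let $Q_x=\{x\}\times([-Mr,Mr]\cap\Z)^{d-4}$ and $W_x=|\C\cap Q_x|/(\gamma\log r)$. Put $F(w)=\mathbf 1_{w>0}-w$. Outside an event of probability $CM^{-2}r^{-2}$, the difference in \eqref{goalP} equals $\sum_{|x|\le Mr}F(W_x)$.

\emph{The central region.} Fix $\alpha\in(0,1)$. Theorem \ref{thmH} gives $\P(W_x>0)\le C\langle x\rangle^{-2}/\log(2+|x|)$, and \eqref{two} gives $\E W_x\le C\langle x\rangle^{-2}/\log r$. For large $r$, therefore,
\begin{equation}\label{centre}
\sum_{|x|<\alpha r}\E|F(W_x)|\le C\alpha^2\,\frac{r^2}{\log r}.
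\end{equation}

\emph{Polynomial approximation.} Let $I=\{x\in\Z^4:\alpha r\le|x|\le Mr\}$ and fix $\zeta>0$. Polynomials vanishing at $0$ are dense in $L^2(e^{-w}dw)$, and $\E F(Y)=0$. Approximating $F$ and then subtracting a small multiple of $w$, we find a polynomial $P(w)=\sum_{j\ge1}c_jw^j$ such that
\[
\E|F(Y)-P(Y)|\le\zeta,\qquad\E P(Y)=\sum_jc_j\,j!=0 .
\]
By Proposition \ref{box}, for large $r$,
\begin{equation}\label{approx}
\sum_{x\in I}\E|F(W_x)-P(W_x)|\le C_{M,\alpha}\,\zeta\,\frac{r^2}{\log r}.
\end{equation}

\emph{The second moment.} We claim that
\begin{equation}\label{second}
\E\Big[\Big(\sum_{x\in I}P(W_x)\Big)^2\Big]=o\Big(\frac{r^6}{\log^2r}\Big).
\end{equation}
Let $\nu_x=\mathbf 1_{Q_x}/(\omega\log r)$, and let $x,x'\in I$ and $j,k\ge1$. Bound $\E[W_x^jW_{x'}^k]$ by the tree-graph inequality. Then use Lemma \ref{tree}(1) to sum out all points except one in $Q_x$, leaving a point of $Q_{x'}$ until last. The potentials of $\nu_x$ and $\nu_{x'}$ are bounded, so
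\begin{equation}\label{crude}
\begin{aligned}
\E[W_x^jW_{x'}^k]&\le C\sum_a\nu_x(a)g(a)\big(U^{\nu_{x'}}(a)+U^{\nu_{x'}}(0)\big)\\
&\le\frac C{r^2\log^2r}\,\log\frac{Cr}{\langle x-x'\rangle}.
\end{aligned}
\end{equation}
Thus the pairs with $|x-x'|\le\xi r$ contribute at most $C\xi^4\log(C/\xi)\,r^6/\log^2r$ to \eqref{second}.

Now let $|x-x'|>\xi r$. Apply Proposition \ref{mom} to $\nu_x$ with $S=(0,b_1,\dots,b_k)$, where $b_i\in Q_{x'}$. Then apply it to $\nu_{x'}$ with $S=(0,a)$, where $a\in Q_x$. In both cases, comparability of $f$ follows from boundedly many applications of Lemma \ref{tree}(3) inside the cube. Tuples with two close entries are negligible, so \eqref{kpoint} gives, uniformly over these pairs,
\[
\E[W_x^jW_{x'}^k]\sim j!\,k!\;\E[W_xW_{x'}].
\]
Since $\sum_jc_jj!=0$, this and \eqref{crude} imply $\E[P(W_x)P(W_{x'})]=o(r^{-2}\log^{-2}r)$. There are $O(r^8)$ pairs. Letting $r\to\infty$ and then $\xi\to0$ proves \eqref{second}.

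Apply Markov's inequality to \eqref{centre}, \eqref{approx} and \eqref{second}. The upper limit of the left side of \eqref{goalP} is at most
\[
CM^{-2}+C\alpha^2/\varepsilon+C_{M,\alpha}\,\zeta/\varepsilon .
\]
Let $\zeta\to0$, then $\alpha\to0$, then $M\to\infty$. \qed

\appendix
\section{Proofs of the lemmas in Section \ref{sec:pre}}\label{app}

\begin{proof}[Proof of Lemma \ref{regular}]
Let $\mu=\mu_K$, $a\in K$ and $2\le r\le n$. By regularity, counting measure on $K\cap B(a,2r)$ has mass at most $Cr^{d-4}$, and its potential is at least $c\log r$ on $K\cap B(a,r)$. By \eqref{capfacts},
\[
\mu(B(a,r))\le\Cap(K\cap B(a,r))\le Cr^{d-4}/\log r .
\]
This proves the first assertion. It also controls balls of large radius in $\theta(\mu)$, so it remains to show that $\max_a\mu(a)\to0$.

Let $a\in\supp\mu$ and $\theta_r=\mu(B(a,r))/r^{d-4}$. Since $U^\mu(a)=1$, we have $\sum_{j\ge0}\theta_{2^j}\le C$. Let $\nu$ be the uniform probability on $K\cap B(a,r)$, and let $M\ge4$ be a power of two. Regularity gives $U^\nu\le Cr^{4-d}\log r$ everywhere. Outside $B(a,Mr)$ we have $U^\nu\le(1+C/M)\phi(\cdot-a)$. Using \eqref{euler} and $\phi(0)=1$, we obtain
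\[
1\le\mathcal E(\nu,\mu)\le CM^{d-4}\,\theta_{Mr}\log r+(1+C/M)(1-\mu(a)).
\]
As $\sum_j\theta_{M2^j}\le C$, some $j$ with $1\le j\le\log_2n$ satisfies $j\,\theta_{M2^j}\le C/\log\log n$. Taking $r=2^j$ gives
\[
\mu(a)\le C/M+CM^{d-4}/\log\log n .
\]
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tree}]
Call $F$ a \emph{branch} over $S$ if $F=g(\cdot-x)$ with $x\in S$, or if $F=g*(F_1F_2)$ for two branches $F_1,F_2$. Branches are finite, since $g^2$ is summable. Only boundedly many steps of this recursion will occur.

We first show that, for every $\lambda<1$ and every branch $F$,
\begin{equation}\label{harnack}
F(v')\asymp F(v)\qquad\text{if }|v'-v|\le\lambda R,\quad R=\d(v,S).
\end{equation}
This is clear for $g(\cdot-x)$. Let $F=g*(F_1F_2)$ and $\lambda'=(1+\lambda)/2$. By induction, $F_1F_2$ is comparable to its value at $v$ throughout $B(v,\lambda'R)$. This ball therefore contributes a quantity of order $(1+R)^2F_1(v)F_2(v)$ to both $F(v)$ and $F(v')$. For $w$ outside the ball, $g(v'-w)\asymp g(v-w)$. This proves \eqref{harnack}. Since $\T(S,\cdot)$ is a finite sum of branches, (3) follows.

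Now let $s\ge2$. Let $\mathbf P$ be the probability on trees and internal positions proportional to their weight in $\T(S)$. Every tree with the additional leaf $a$ arises in exactly one way by attaching $a$ to an edge. Hence
\begin{equation}\label{insert}
\frac{\T(S,a)}{\T(S)}=\mathbf E\sum_{\text{edges }\{u,v\}}J(u,v),\qquad
J(u,v)=\sum_w\frac{g(u-w)g(w-v)}{g(u-v)}\,g(w-a).
\end{equation}
The fraction in $J$ is at most $C(g(u-w)+g(w-v))$. Therefore
\[
J(u,v)\le C\phi(u-a)+C\phi(v-a).
\]

Put $\rho=\d(a,S)$. Given the tree, the position $v$ of an internal vertex has mass function proportional to a product $F_1F_2F_3$ of three branches. By \eqref{harnack}, this is constant up to bounded factors on $B(a,\rho/2)$. The average of $\phi(\cdot-a)$ over that ball is at most $C\phi(\rho)$. For $t\ge\rho$ we deduce that
\begin{equation}\label{vertex}
\mathbf E\,\phi(v-a)\le C\phi(\rho)\,\mathbf P(|v-a|\le t)+\phi(t).
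\end{equation}
A leaf $v$ satisfies $\phi(v-a)\le\phi(\rho)$. Together with \eqref{insert}, this proves (1).

In the setting of (2) we have $\rho=|a-x|$. Take $t=\sqrt{R(1+\rho)}$. Exactly one of the three branches at an internal vertex, say $F_1$, involves $x$. The other two are constant up to bounded factors on $B(x,R/2)$. For every $w$,
\[
\sum_{v\in B(x,2t)}g(v-w)\le C(t/R)^2\sum_{v\in B(x,R/2)}g(v-w),
\]
as one sees by treating $|w-x|\le R$ and $|w-x|>R$ separately. The same inequality holds for $F_1$, which is a nonnegative combination of translates of $g$. Thus $\mathbf P(|v-x|\le2t)\to0$.

By \eqref{vertex}, $\mathbf E\phi(v-a)=o(\phi(\rho))$ for every internal vertex. The same is true for every leaf other than $x$. So, up to $o(\phi(\rho))$, the only contribution to \eqref{insert} comes from the edge $\{x,u\}$ at the leaf $x$, on the event $|u-x|>t$. This event has probability tending to one.

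On this event, put $t'=\sqrt{t(1+\rho)}$. For $|w-x|\le t'$ we have $g(w-u)\sim g(x-u)$ uniformly. These $w$ contribute $(1+o(1))(g*g)(a-x)$ to $J(x,u)$. The other $w$ contribute at most $C\phi(t')+C\phi(u-a)=o(\phi(\rho))$. This proves (2).
\end{proof}

\end{document}
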